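\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{Divergent spin wave stiffness and singularity of the longitudinal modes in the ordered phase of dipolar Heisenberg ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The susceptibilities and linewidths of a three-dimensional isotropic dipolar ferromagnet are derived for ${\bf q}\to0$ below $T_C$, including both precession and damping. Power counting to all orders of perturbation theory reduces the problem to two coupled integral equations. We find: (i) the accepted harmonic description of the Goldstone mode is unstable. Soft modes in a cone $q_\perp\sim q_z^{3/2}$ around the magnetization make the twist stiffness $K_t$ diverge according to $dK_t/d\ell=(4/9\pi^2)K_t(2\ell/3)$, where $\ell=\ln(1/q)$. Hence $\ln K_t\simeq(\ln\ell)^2/[2\ln(3/2)]$, and for ${\bf q}\perp{\bf M}_s$ the laws $\chi_{sw}\sim q^{-2}$, $\chi_z\sim q^{-1}$ and $\Gamma\sim q^2$ acquire the factors $K_t^{-1}$, $K_t^{-3/2}$ and $K_t$. The angular dependence of $\chi_z$ is obtained in closed form; (ii) at the longest wavelengths spin waves propagate only near this cone, where the Holstein-Primakoff dispersion is replaced by a $q^{3/2}$ law; (iii) for ${\bf q}\perp{\bf M}_s$ the Goldstone mode becomes relaxational, the longitudinal line is not Lorentzian, and the ratio of their widths tends to $5(3\pi-4)/(26-8\sqrt2)=1.847$. The results are compared with polarized neutron data on EuS.
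\end{abstract}
\maketitle

\section{Introduction}

The dipolar interaction governs the spin fluctuations of a Heisenberg ferromagnet at wavenumbers below the dipolar wavenumber $q_d$. {\em At and above} $T_C$ its effects are well studied. It suppresses the modes polarized along ${\bf q}$ and leads to a new fixed point,\cite{FA} which has recently been examined by functional renormalization and by simulation.\cite{recent} Mode coupling theory accounts for the measured linewidths.\cite{FS}

{\em Below} $T_C$, Goldstone modes induce a $1/q$ singularity of the longitudinal susceptibility.\cite{PP,Maz} Dipolar forces stiffen one of the two spin wave polarizations,\cite{HP} but the other remains soft, so the singularity survives.\cite{Pok} The closest earlier theory is that of T\"auber and Schwabl.\cite{TS} For relaxational dynamics they found that the isotropic power laws persist, with amplitudes that depend on the direction of ${\bf q}$. Schinz and Schwabl\cite{SS} treated the crossover regimes and computed linewidths by mode coupling. For EuS and ${\bf q}\perp{\bf M}_s$, B\"oni {\it et al.}\cite{Boni} reported $\chi_{sw}\sim q^{-2}$, indications of $\chi_z\sim q^{-1}$, and equal linewidths $\Gamma_{sw}\approx\Gamma_z\sim q^2$, with underdamped spin waves.

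There are signs that this picture is incomplete. Spin wave theory gives infrared divergent corrections to the stiffness\cite{RM} and to the longitudinal response.\cite{TY} Syromyatnikov\cite{Syr} showed that a fluctuation-induced gap screens them in the $1/S$ expansion, and pointed out that the full series had not been analyzed. Moreover, near the axis of order the dipolar energy has the same form as the compression energy of a polymer nematic. For that system Toner\cite{Toner} predicted singular Frank constants and described them by power laws.

Here we determine the limit ${\bf q}\to0$ of the ordered dipolar ferromagnet. The central result is that the stiffness of the Goldstone mode diverges, faster than any power of $\ln(1/q)$ and more slowly than any power of $1/q$. The model is defined in Sect.~\ref{model}. In Sect.~\ref{spectra} we state the asymptotic response tensor and derive it. Section~\ref{analysis} evaluates the static susceptibilities, the dispersion and the linewidths, and Sect.~\ref{disc} relates them to earlier theory and to EuS. The reduction in Sect.~\ref{spectra} is a power counting argument, valid order by order in perturbation theory. It is not a nonperturbative proof.

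\section{Model}
\label{model}

We consider classical fluctuations of a single domain in zero internal field at a fixed $T<T_C$, with $k_B=1$. The coarse-grained magnetization is $M_s{\bf m}$, where ${\bf m}=(\bm\pi,\sqrt{1-\pi^2})$. Its free energy is
\begin{align}
{\cal F}={}&\frac12\int d^3r\,\big[K_s(\nabla\!\cdot{\bf m})^2+K_t({\bf m}\cdot\nabla\!\times{\bf m})^2\nonumber\\
&+K_b({\bf m}\times\nabla\!\times{\bf m})^2\big]+\frac B2\int_{\bf q}|\hat{\bf q}\cdot{\bf m}_{\bf q}|^2 ,
\end{align}
with $B=\mu_0M_s^2$ and $\int_{\bf q}=\int d^3q/(2\pi)^3$. Exchange alone gives the same value $K$ to the splay, twist and bend constants, and $q_d^2=B/K$. Since dipolar forces tie the spins to space, the three constants can become different.

The dynamics is given by the stochastic Landau-Lifshitz-Gilbert equation
\begin{equation}
\gamma\,\partial_t{\bf m}+s\,{\bf m}\times\partial_t{\bf m}
=\Big[-\frac{\delta\cal F}{\delta\bf m}+{\bf h}_{\rm ext}+\bm\zeta\Big]_{\perp\bf m}.
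\end{equation}
Here $s$ is the spin density, $\bm\zeta$ is white noise of strength $2\gamma T$, and $\alpha=\gamma/s$. We make two assumptions. First, the system is invariant under inversion, time reversal and joint rotations of spins and space, so crystal anisotropy is neglected. Second, $0<\gamma<\infty$, as is allowed because dipolar forces do not conserve the spin. The static results do not use the second assumption. All further terms permitted by symmetry will be included in the power counting.

Let ${\bf h}_{\bf q}={\bf h}_{{\rm ext},\bf q}-B\hat{\bf q}(\hat{\bf q}\cdot{\bf m}_{\bf q})$ be the internal field in units of energy density. For equal constants the lowest-order terms are
\begin{align}
(\gamma+s\,{\bf e}_z\times)\,\partial_t\bm\pi&=K\nabla^2\bm\pi+{\bf h}_\perp-h_z\bm\pi+\bm\zeta,\nonumber\\
\delta m_z&=-\pi^2/2 .
\label{eom}
\end{align}
If $g({\bf q},\omega)$ is the response of ${\bf m}$ to the mean internal field, magnetostatics gives the exact relation
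\begin{equation}
B\chi^{-1}=g^{-1}+B\,\hat{\bf q}\hat{\bf q}
\label{chi}
\end{equation}
for the susceptibility tensor. We use the basis ${\bf e}_T={\bf e}_z\times\hat{\bf q}_\perp$, ${\bf e}_L=\hat{\bf q}_\perp$, ${\bf e}_z$, and denote by $\theta$ the angle between ${\bf q}$ and ${\bf M}_s$. The Goldstone mode has polarization $T$, so $\chi_{sw}=\chi_{TT}$, while $\chi_L=\chi_{LL}$ and $\chi_z=\chi_{zz}$.

\section{Constant-q Spectra}
\label{spectra}

The scattering functions are proportional to $(T/\omega)\,{\rm Im}\chi({\bf q},\omega)$. For $q\to0$ and frequencies of the order of the Goldstone relaxation rate, they follow from Eq.~(\ref{chi}) with
\begin{equation}
g^{-1}=\begin{pmatrix}A_T&is\omega&0\\-is\omega&A_L&0\\0&0&1/\Pi\end{pmatrix}.
\label{g}
\end{equation}
Here $A_L=K_sq_\perp^2+K_bq_z^2-i\gamma\omega$, $A_T=E_{\bf q}-i\gamma\omega$ and
\begin{equation}
E_{\bf q}=K_t(q_\perp)\,q_\perp^2+K_bq_z^2 .
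\end{equation}
The longitudinal element is the loop of two Goldstone modes,
\begin{equation}
\Pi({\bf q},\omega)=\frac T2\int_{\bf k}\frac{\cos^2\psi}{E_{\bf k}E_{\bf p}}\;\frac{E_{\bf k}+E_{\bf p}}{E_{\bf k}+E_{\bf p}-i\gamma\omega},
\label{Pi}
\end{equation}
where ${\bf p}={\bf q}-{\bf k}$ and $\psi$ is the angle between ${\bf k}_\perp$ and ${\bf p}_\perp$. The parameters $K_s$, $K_b$, $\gamma$ and $s$ are finite constants. The twist stiffness, however, obeys
\begin{align}
K_t(q)&=K_0+\frac{T}{4\pi^2q^2}\int_0^\Lambda\! dk\,k^2\!\int_0^1\! dx\,
\ln\Big[1+\frac{x(1-x)q^2}{\kappa_c^2(k)}\Big],
\label{Kt}\\
\kappa_c^2(k)&=K_bk^4\big[B^{-1}+\Pi(k{\bf e}_z,0)\big],
\label{kc}
\end{align}
where $K_0$ collects the contributions that remain finite. We now derive these equations. The constants are taken equal when counting powers. This is consistent because $K_t$ will turn out to vary more slowly than any power.

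{\em Propagators.} As in the $1/n$ expansion, we absorb the loop of two dressed $\pi$ lines into the dipolar line. The $\pi\pi$, $\pi h_z$ and $h_zh_z$ response propagators are then the corresponding elements of $g-g\hat{\bf k}\hat{\bf k}g/\Delta$, $-g\hat{\bf k}\cos\theta/\Delta$ and $-\cos^2\theta/\Delta$, where
\begin{equation}
\Delta=B^{-1}+g_{LL}\sin^2\theta+\Pi\cos^2\theta .
\end{equation}
Put $\bar k=(k^2+\gamma|\omega|/K)^{1/2}$ and $k_0=16K/T$. The element $g_{LL}=\frac12\sum_\pm(Kk^2-i\gamma\omega\pm s\omega)^{-1}$ has modulus of order $1/K\bar k^2$, and $|\Pi|\sim1/Kk_0\bar k$. For $\omega\ge0$ the three terms of $\Delta$ have phases between $0$ and $\pi-\arctan\alpha$, so they cannot cancel. For $\bar k\ll\min(k_0,q_d^2/k_0)$ this gives
\begin{equation}
|\Delta|\sim\frac{\sin^2\theta+\theta_c^2}{K\bar k^2},\qquad\theta_c^2=\frac{\bar k}{k_0}.
\end{equation}
We call lines with $\sin\theta\lesssim\theta_c$ {\em axial} and those with $\sin\theta\sim1$ {\em oblique}. With $w=\theta_c(\sin^2\theta+\theta_c^2)^{-1/2}\le1$ and in units $K=k_0=1$,
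\begin{align}
G_{\pi\pi}&={\bf e}_T{\bf e}_T/A_T+O(w^2\bar k^{-2}),\nonumber\\
G_{\pi h_z}&=O(w\bar k^{-1/2}),\qquad G_{h_zh_z}=O(w^2\bar k).
\label{prop}
\end{align}
The correlation propagators follow from the fluctuation-dissipation theorem. In the loop of two $\pi$ lines the $O(w^2)$ terms are subleading, and the remainder is Eq.~(\ref{Pi}).

{\em Local terms.} Setting $w=1$ bounds Eq.~(\ref{prop}) by scale invariant propagators, for which
\begin{equation}
\pi\sim k^{1/2},\quad h_z\sim k^2,\quad h_\perp\sim k^{5/2},\quad\partial_t\sim k^2 .
\end{equation}
Every term in the first line of Eq.~(\ref{eom}) is then of order $k^{5/2}$. Rotational invariance forbids terms that contain neither a field nor a derivative, and inversion forbids terms with a single gradient. Apart from the distinction between $K_s$, $K_t$ and $K_b$, all other terms are of order $k^3$ or smaller and hence irrelevant. So are the couplings to the energy density, which scales as $k^{3/2}$. Rotational invariance also fixes the cubic couplings in Eq.~(\ref{eom}) in terms of the true $M_s$. Only graphs built from these couplings remain.

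{\em Graphs with one scale.} Every irreducible correction to Eq.~(\ref{g}) contains a line with a factor $w$. Its wave vector can be taken as a loop variable, and $w\le(\theta_c/\sin\theta)^\delta$ for $0<\delta<1$. The angular singularity is integrable. This holds even where another line becomes soft, since the worst case is $\int d^3p\,p^{-2}p_\perp^{-\delta}$. Thus loops with wavenumbers of order $q$ give relative corrections $O(q^{\delta/2})$.

{\em Graphs with two scales.} A subgraph with wavenumbers $k\gg q$ needs a separate estimate, because axial lines vary on the transverse scale $k\theta_c=k^{3/2}$ rather than $k$. If all its lines are oblique, it can be expanded in $q/k$ and gives the local terms already discussed. Otherwise, let it have $r\ge1$ independent axial loop momenta, and let $e$ of its $h_z$ ends lie on oblique lines. Each axial loop contributes a solid angle $\theta_c^2$, and each of these ends a factor $w\sim\theta_c$.

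Attach $n$ soft $\pi$ legs and $n'$ soft $h_z$ legs, with $j$ transverse and $i$ axial derivatives. A time derivative counts as two axial ones. For $k\gtrsim q^{2/3}$ the contribution to the effective action, per volume and per interval of $\ln k$, is at most of order
\begin{equation}
k^3\theta_c^{2r+e}\Big(\frac{\pi}{\theta_c}\Big)^{n}\Big(\frac{h_z}{k^2}\Big)^{n'}
\Big(\frac{q}{k\theta_c}\Big)^{j}\Big(\frac qk\Big)^{i}.
\label{count}
\end{equation}
This is a power of $k$, so up to logarithms the integral is controlled by one of its ends. The upper end again gives local terms. At the lower end we insert $k=q^{2/3}$, $\theta_c=q^{1/3}$, $\pi\sim q^{1/2}$ and $h_z\sim q^2$. Relative to the harmonic term $q^3$, the result is $q^y$ with
\begin{equation}
6y=n-2+4(r-1)+2e+4n'+2i .
\label{y}
\end{equation}
For $q<k<q^{2/3}$ the opening angle is $q/k$ instead of $\theta_c$, and the estimate interpolates as a power between $q^y$ and the one-scale result. Nested scales are treated by repeating this step.

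Since $n+n'\ge2$, we have $y>0$ with the single exception
\begin{equation}
n=2,\qquad r=1,\qquad e=n'=i=0 .
\end{equation}
Therefore $K_b$, $\gamma$ and $s$ remain finite, and only the static dependence of the $\pi$ self-energy on $q_\perp$ receives a marginal correction. For $e=0$ the oblique lines can only form closed $\pi$ loops, and for $r=1$ these are insertions of $\Pi$. The marginal graphs thus consist of one ring of axial lines.

{\em The axial ring.} We write the dipolar Boltzmann factor as an integral over a potential $U$ with energy density $(\nabla U)^2/2B+i{\bf m}\cdot\nabla U$, and impose a static background $\bm\pi_0({\bf r}_\perp)$. For axial fluctuations $\bm\pi,U\propto e^{ikz}$ the quadratic energy is
\begin{equation}
\tfrac12K_bk^2|\bm\pi|^2+i\bm\pi^*\!\cdot{\bf D}U+\tfrac12k^2(B^{-1}+\Pi)|U|^2 ,
\end{equation}
with ${\bf D}=\nabla_\perp-ik\bm\pi_0$. The omitted transverse gradients are of relative order $\theta_c^2$. With dressed lines $\Pi$ is smooth across the cone, and it varies there by a relative amount of order $\theta_c$.

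Integrating over $\bm\pi$ leaves the operator $-{\bf D}^2+\kappa_c^2$, with $\kappa_c$ given by Eq.~(\ref{kc}). It describes a two-dimensional particle of charge $k$ in the vector potential $\bm\pi_0$. A splay is a pure gauge and has no effect, whereas a twist acts as a magnetic field. This is de Gennes' analogy between twist and magnetic field in smectics.\cite{dG} The free energy per unit length along $z$ is
\begin{equation}
\frac T2\int_{-\Lambda}^{\Lambda}\frac{dk}{2\pi}\,{\rm Tr}\ln(-{\bf D}^2+\kappa_c^2).
\end{equation}
Take $\bm\pi_0$ along $y$ with wave vector ${\bf q}$ along $x$. To second order, the trace per unit area is $k^2\overline{\pi_0^2}$ times
\begin{align}
&\int\!\frac{d^2p}{(2\pi)^2}\Big[\frac1{p^2+\kappa_c^2}-\frac{2p_y^2}{(p^2+\kappa_c^2)(|{\bf p}+{\bf q}|^2+\kappa_c^2)}\Big]\nonumber\\
&\qquad=\frac1{4\pi}\int_0^1dx\,\ln\Big[1+\frac{x(1-x)q^2}{\kappa_c^2}\Big].
\label{ring}
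\end{align}
We have used a Feynman parameter and subtracted the value at $q=0$, as rotational invariance requires. Equating the free energy density to $\frac12\delta K_t\,q^2\overline{\pi_0^2}$ gives Eq.~(\ref{Kt}).

As a check, a uniform twist $\tau$ produces Landau levels $\kappa_c^2+(2N+1)|k\tau|$ with density $|k\tau|/2\pi$. The Euler-Maclaurin formula then gives $k^2\tau^2/24\pi\kappa_c^2$ for the trace per unit area. This agrees with Eq.~(\ref{ring}) at small $q$.

\section{Analysis of the Spectra}
\label{analysis}

\subsection{Static behavior}

If $\Pi$ is dropped from Eq.~(\ref{kc}), then $\kappa_c=k^2/q_d$, and Eq.~(\ref{Kt}) gives $\delta K_t\propto Tq_d^{3/2}q^{-1/2}$. Ordinary perturbation theory therefore fails at any $T>0$, and the equations must be solved together. On the axis $\cos^2\psi=1$, and the axial integration in Eq.~(\ref{Pi}) gives
\begin{equation}
\Pi(k{\bf e}_z,0)=\frac{T}{4\pi K_b^2}\int\frac{p\,dp}{v\,(k^2+4v^2)},\quad v=p\sqrt{\frac{K_t(p)}{K_b}} .
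\label{axis}
\end{equation}

We first show that $K_t$ diverges, but not as a power. Since $\ln(1+u)/u$ is decreasing, $K_t$ grows as $q$ decreases. Equation~(\ref{axis}) then implies $\Pi\lesssim1/k$ and $\kappa_c^2\lesssim k^3$. By Eq.~(\ref{Kt}), $K_t$ diverges at least logarithmically.

Define the local exponents $\eta=-d\ln K_t/d\ln q\ge0$ and $\nu=d\ln\kappa_c^2/d\ln k$, with upper limits $\bar\eta$ and $\bar\nu$ at zero wavenumber. As $\Pi$ decreases with $k$, we have $\bar\nu\le4$. In Eq.~(\ref{Kt}), the substitution $q\to q/\lambda$, $k\to k\lambda^{-2/\bar\nu}$ with $\lambda>1$ does not increase the logarithm. In Eq.~(\ref{axis}), the substitution $k\to k/\lambda$, $p\to p\lambda^{-2/(2-\bar\eta)}$ reduces $v$ by at least the factor $\lambda$. Hence
\begin{equation}
\bar\eta\le2-\frac6{\bar\nu},\qquad\bar\nu\le1+\frac4{2-\bar\eta}.
\end{equation}
The first bound gives $\bar\eta\le1/2$, so $\Pi$ diverges as well. The constants $K_0$ and $B^{-1}$ and the contributions of large wavenumbers therefore do not affect either bound. Combining the two yields $\bar\eta\le4\bar\eta/(6-\bar\eta)$, which for $\bar\eta\le1/2$ forces $\bar\eta=0$.

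Thus $K_t$ varies slowly and can be taken out of the integral in Eq.~(\ref{axis}), at the point where $v\sim k$:
\begin{equation}
\Pi\simeq\frac{T}{16K_t(p)K_bk},\qquad\kappa_c^2\simeq\frac{Tk^3}{16K_t(p)},
\label{slow}
\end{equation}
with $p=k^{1+o(1)}$. In the variable $u=\kappa_c^2/q^2$, Eq.~(\ref{Kt}) becomes
\begin{align}
K_t(q)&\simeq\frac4{3\pi^2}\int\frac{du}u\,K_t(p)\,f(u),\\
f(u)&=u\int_0^1dx\,\ln[1+x(1-x)/u].\nonumber
\end{align}
The function $f$ rises from $0$ to $1/6$. Applying $-q\,\partial_q$ at fixed $k$ replaces $f$ by $2uf'(u)$, which has total weight $1/3$ and is concentrated at $u\sim1$, that is at $k=q^{2/3+o(1)}$. With $\ell=\ln(1/q)$ we obtain
\begin{equation}
\frac{dK_t(\ell)}{d\ell}=c\,K_t\Big(\frac{2\ell}3\Big),\qquad c=\frac4{9\pi^2}.
\label{panto}
\end{equation}
The relative corrections to $c$ and to the argument vanish for $\ell\to\infty$. The equation is nonlocal in $\ell$ because a twist of wavenumber $q$ is stiffened by axial modes of wavenumber $q^{2/3}$. These in turn are screened by Goldstone modes of wavenumber $q^{2/3}$.

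Equation~(\ref{panto}) is the pantograph equation, whose asymptotics is classical.\cite{Mahler} The leading term is insensitive to the corrections just mentioned. Indeed, integrate Eq.~(\ref{panto}) once over the whole range and once over $[(1-\epsilon)\ell,\ell]$. Since $K_t$ increases with $\ell$, for small $\epsilon>0$ and large $\ell$,
\begin{equation}
\tfrac12c\,\epsilon\ell\,K_t[(\tfrac23-\epsilon)\ell]\le K_t(\ell)\le\ell\,K_t[(\tfrac23+\epsilon)\ell].
\end{equation}
With $\lambda_\pm=\frac23\pm\epsilon$, iteration bounds $\ln K_t$ by the sums of $\ln(\lambda_\pm^j\ell)+O(1)$ over $0\le j\le\ln\ell/|\ln\lambda_\pm|$. These equal $(\ln\ell)^2/(2|\ln\lambda_\pm|)+O(\ln\ell)$. Letting $\epsilon\to0$ gives
\begin{equation}
\ln K_t(q)\simeq\frac{[\ln\ln(1/q)]^2}{2\ln(3/2)} .
\label{law}
\end{equation}

We turn to the susceptibilities. Let $\tilde q^2=q_\perp^2+(K_b/K_t)q_z^2$ and $\sin\tilde\theta=q_\perp/\tilde q$. Rescaling $z$ in Eq.~(\ref{Pi}) gives
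\begin{equation}
\Pi=\frac{T\,\Phi_{\tilde\theta}(\Omega)}{16K_t^{3/2}K_b^{1/2}\tilde q},\qquad\Omega=\frac{\gamma\omega}{K_t\tilde q^2},
\label{Piscal}
\end{equation}
where $K_t$ is taken at $\tilde q$ and
\begin{equation}
\Phi_\theta(\Omega)=8\int_{\bf k}\frac{\cos^2\psi}{k^2p^2}\,\frac{R}{R-i\Omega},\qquad R=k^2+p^2 .
\label{Phi}
\end{equation}
In this integral ${\bf k}+{\bf p}$ is a unit vector with polar angle $\theta$.

The amplitude $F(\theta)=\Phi_\theta(0)$ is best found in real space. The Fourier transform of ${\bf e}_T{\bf e}_T/k^2$ has trace $1/4\pi r$. Its radial eigenvalue in the $xy$ plane is
\begin{equation}
\frac1{4\pi}\int_0^\infty dk\,e^{-k|z|}\frac{J_1(kr_\perp)}{kr_\perp}=\frac1{4\pi(r+|z|)} .
\end{equation}
The trace of its square is therefore $(4\pi r)^{-2}(1+\mu^2)/(1+\mu)^2$, with $\mu=|z|/r$. In the inverse transform, the radial integration restricts $\hat{\bf r}$ to the great circle perpendicular to ${\bf q}$, on which $\mu=\sin\theta\,|\cos\phi|$. Thus $F$ is the average of $1-2\mu/(1+\mu)^2$ over $\phi$. Differentiating
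$\int_0^{\pi/2}d\phi/(1+\sin\theta\cos\phi)=(\frac\pi2-\theta)/\cos\theta$
with respect to $\sin\theta$, we find for $0\le\theta\le\pi/2$
\begin{equation}
F(\theta)=1-\frac{4\sin\theta}{\pi\cos^3\theta}\Big[\cos\theta-\Big(\frac\pi2-\theta\Big)\sin\theta\Big].
\label{F}
\end{equation}
Its end values are $F(0)=1$ and $F(\pi/2)=1-4/3\pi=0.576$.

At fixed $\theta\ne0$, Eq.~(\ref{chi}) gives $\chi_{sw}=B/E_{\bf q}$ and $\chi_z=B\Pi$ as $q\to0$. In particular, for ${\bf q}\perp{\bf M}_s$,
\begin{equation}
\chi_{sw}=\frac{B}{K_t(q)\,q^2},\quad
\chi_z=\frac{(1-4/3\pi)\,BT}{16K_t(q)^{3/2}K_b^{1/2}\,q}.
\label{static}
\end{equation}
For $0<\theta<\pi/2$ one also finds $\chi_L=\chi_z\cot^2\theta$. The second spin wave polarization, which has a finite susceptibility in harmonic theory, thus shares the longitudinal singularity.

\subsection{Spin wave dispersion}

Eliminating $\delta m_z$ from Eq.~(\ref{chi}) gives
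\begin{equation}
\frac{B}{\chi_{sw}}=A_T-\frac{s^2\omega^2}{A_L+W},\quad W=\frac{\sin^2\theta}{B^{-1}+\Pi\cos^2\theta}.
\label{sw}
\end{equation}
For $\Pi=0$, $\gamma=0$ and constant stiffness this is the Holstein-Primakoff result.\cite{HP} At fixed $\theta\ne0$, however, $W$ vanishes no faster than $q$ up to slowly varying factors. The second term is then negligible at $\gamma\omega\sim E_{\bf q}$. Hence $\chi_{sw}=B/(E_{\bf q}-i\gamma\omega)$, and asymptotically all the weight of the Goldstone mode lies in a central peak.

Precession survives near the axis. There Eq.~(\ref{Phi}) reduces to the relaxational loop of the short-range model,\cite{Maz}
\begin{equation}
\Phi_0=16\int_{\bf k}\frac1{k^2(R-i\Omega)}=\frac4\pi\arctan\frac1{\sqrt{1-2i\Omega}} .
\label{Phi0}
\end{equation}
For $q\to0$ at fixed $X=16K_t\theta^2/Tq$, we have $\Omega=\gamma\omega/K_bq^2$ and $W=K_bq^2X/\Phi_0$. The poles of Eq.~(\ref{sw}) obey
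\begin{equation}
(1-i\Omega)\big[1-i\Omega+X/\Phi_0(\Omega)\big]=\Omega^2/\alpha^2 .
\end{equation}
If $\alpha^2(1+X)\ll1$, we may use $\Phi_0\simeq1+2i\Omega/\pi$ and obtain
\begin{equation}
\omega\simeq\frac{K_bq^2}{s}\Big\{\pm\sqrt{1+X}-i\alpha\Big[1+\Big(\frac12+\frac1\pi\Big)X\Big]\Big\}.
\label{disp}
\end{equation}
For $1\ll X\ll\alpha^{-2}$ the frequency varies as $\theta q^{3/2}K_t^{1/2}$ and the damping as $\theta^2qK_t$. The dipolar strength $B$ does not appear explicitly.

\subsection{Linewidths}

We define the width of a central peak through its correlation function by $\Gamma^{-1}=\int_0^\infty dt\,C(t)/C(0)$. For a Lorentzian this is the half width at half maximum. For ${\bf q}\perp{\bf M}_s$, Eq.~(\ref{sw}) gives
\begin{equation}
\Gamma_{sw}=K_t(q)\,q^2/\gamma .
\label{Gsw}
\end{equation}
The kinetic coefficient $\Gamma_{sw}\chi_{sw}=B/\gamma$ stays finite, while $\Gamma_{sw}/q^2$ diverges.

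By Eq.~(\ref{Phi}), the longitudinal line is a superposition of Lorentzians of widths $R\,\Gamma_{sw}$ with $R\ge1/2$. At large $\Omega$ one may set $\cos^2\psi=1$, so by Eq.~(\ref{Phi0}) its wings decay as $\omega^{-3/2}$. Its width is
\begin{equation}
\frac{\Gamma_z}{\Gamma_{sw}}=\frac{I_0}{I_1},\qquad I_n=8\int_{\bf k}\frac{\cos^2\psi}{k^2p^2R^n}.
\end{equation}

To evaluate $I_n$ at $\theta=\pi/2$, let $\beta_1$ and $\beta_2$ be the angles that ${\bf k}$ and ${\bf p}$ make with ${\bf q}$, and let $\phi$ be the azimuth about ${\bf q}$. Then
\begin{equation}
\sin^2\psi=\frac{\sin^2(\beta_1+\beta_2)\cos^2\phi}{\prod_{j=1,2}(\cos^2\beta_j+\sin^2\beta_j\cos^2\phi)} ,
\end{equation}
whose average over $\phi$ is $\sin^2(\beta_1+\beta_2)/(|\cos\beta_1|+|\cos\beta_2|)$. Now put $\xi=k+p$ and $u=|k-p|/\xi$, so that $0<u<1$, $1<\xi<1/u$ and $R=\xi^2(1+u^2)/2$. The measure $8\,d^3k/(2\pi)^3k^2p^2$ becomes $(8/\pi^2)\,d\xi\,du/\xi(1-u^2)$, and the average becomes
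\begin{equation}
\overline{\sin^2\psi}=\frac{2}{\xi^3(1-u^2)}\times
\begin{cases}\xi^2-1,&\xi^2u<1,\\(1-\xi^2u^2)/u,&\xi^2u>1.\end{cases}
\end{equation}

Write $I_n=I_n^{0}-J_n$, corresponding to $\cos^2\psi=1-\sin^2\psi$. Equation~(\ref{Phi0}) gives $I_0^0=1$ and $I_1^0=2/\pi$. The $\xi$ integration in $J_n$ is elementary:
\begin{align}
J_n={}&\frac{32}{\pi^2(2n+1)(2n+3)}\int_0^1du\,\Big(\frac2{1+u^2}\Big)^n\nonumber\\
&\times\frac{(1-u^{n+1/2})(1-u^{n+3/2})}{(1-u^2)^2}.
\end{align}
With $u=\tan^2(\varphi/2)$ and $S=\sin\varphi$ this gives
\begin{align}
J_0&=\frac8{3\pi^2}\int_0^{\pi/2}\!d\varphi\,\frac{S(2+S)}{1+S}=\frac4{3\pi},\\
J_1&=\frac8{15\pi^2}\int_0^{\pi/2}\!d\varphi\,S(2+S)\Big[\frac1{1+S}+\frac2{2-S^2}\Big]\nonumber\\
&=\frac{4(1+2\sqrt2)}{15\pi}.
\end{align}
The value of $J_0$ confirms Eq.~(\ref{F}) independently. We arrive at
\begin{equation}
\lim_{q\to0}\frac{\Gamma_z}{\Gamma_{sw}}=\frac{5(3\pi-4)}{26-8\sqrt2}=1.847\qquad({\bf q}\perp{\bf M}_s).
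\label{ratio}
\end{equation}
This ratio is independent of temperature, of $\alpha$ and of all material constants.

\section{Discussion}
\label{disc}

We first compare with earlier theory. The leading exponents of Refs.~\onlinecite{Pok} and \onlinecite{TS} survive, but their pure power laws do not. The effect is invisible near four dimensions. For $3<d<4$ one has $\Pi\sim k^{d-4}$ and $\kappa_c^2\sim k^d$, so that the axial ring contributes
\begin{equation}
\delta K_t\sim\int dk\,k^2\kappa_c^{\,d-5}\sim\int\frac{dk}k\,k^{(d-2)(d-3)/2}.
\end{equation}
This converges for $d>3$ and is marginal exactly in the physical dimension. A divergence of the twist constant was anticipated by Toner\cite{Toner} for polymer nematics. What is new here is the separation of the scales $q$ and $q^{2/3}$. It closes the equations, leaves $K_b$ finite and excludes a power law for $K_t$.

The expansions of Refs.~\onlinecite{TY} and \onlinecite{Syr} start from undamped magnons, whereas we work at frequencies below the relaxation rates of the thermal magnons. In this limit Eqs.~(\ref{Piscal}) and (\ref{Phi0}) give a uniform longitudinal response proportional to $K_t^{-1}(-i\omega)^{-1/2}$. The absorption $\omega\,{\rm Im}\chi_z$ then vanishes at $\omega=0$. The unphysical dc absorption noted in Ref.~\onlinecite{TY} thus disappears without a gap. In a crystal, cubic anisotropy does open a static gap, which ultimately cuts off all the singularities found here.

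The divergence of $K_t$ is slow. By Eq.~(\ref{panto}), its local exponent is below $c=0.045$. The final law (\ref{law}) requires $\ell\gg1/c$, far beyond any experiment. The observable consequence is a growth of $K_t$ by roughly 10\% per decade of $q$, once $q^{2/3}k_0^{1/3}$ is below both $k_0$ and $q_d^2/k_0$. Over the factor of three in $q$ covered in EuS,\cite{Boni} the expected change is at most about 5\%. This is compatible with the observed $q^{-2}$ law.

The amplitude of $\chi_z$ permits a sharper comparison. The data of Ref.~\onlinecite{Boni} were fitted to a form which at small $q$ reduces to $\chi_z=(18/29)\,a\,q_d^2/\kappa_zq$, with the result $a=0.20(5)$. Here $\kappa_z$ is the inverse longitudinal correlation length. Neglecting the difference between $K_t$ and $K_b$, Eq.~(\ref{static}) gives
\begin{equation}
a=\frac{29}{18}\,F(\pi/2)\,\frac{\kappa_z}{k_0},\qquad k_0=\frac{16\mu_0M_s^2}{q_d^2T}.
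\end{equation}
The moment and lattice constant of EuS give $\mu_0M_s(0)=1.53$~T. At $T=0.96\,T_C$, the parameters of Ref.~\onlinecite{Boni} yield $M_s/M_s(0)=0.37$, $\kappa_z=0.102$~\AA$^{-1}$ and $k_0=0.36$~\AA$^{-1}$. We obtain $a=0.26$ with no adjustable parameter. One Goldstone mode without the polarization factor $F$ would give $0.46$, and two would give $0.91$. This agreement is only indicative, because the measured wavenumbers are not asymptotically small and the spectrum has a small gap.

The measured linewidths have the ratio $1.14(11)$, but they belong to underdamped spin waves. Equation~(\ref{ratio}) does not apply to them, and we have not derived their near equality. Our result is that neither this equality nor the propagation can persist to $q\to0$ in an isotropic sample. For a constant stiffness and $\theta=\pi/2$, the poles of Eq.~(\ref{sw}) become imaginary when $2q(q^2+q_d^2)^{1/2}<\alpha q_d^2$. A test of Eq.~(\ref{ratio}) requires wavenumbers well below this threshold.

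\section{Summary and Conclusions}

We have derived the long-wavelength response of the ordered isotropic dipolar ferromagnet. Among all perturbative corrections only one, the diamagnetic response of the axial modes to a twist, is marginal in three dimensions. It makes the stiffness of the Goldstone mode diverge according to Eqs.~(\ref{panto}) and (\ref{law}). This modifies the $q^{-2}$, $q^{-1}$ and $q^2$ laws as given in Eqs.~(\ref{static}) and (\ref{Gsw}). Because the divergence is slow, the amplitude (\ref{F}), the axial dispersion (\ref{disp}) and the linewidth ratio (\ref{ratio}) could be obtained in closed form.

Two problems remain open. One is a nonperturbative proof of the reduction in Sect.~\ref{spectra}. The other is a quantitative description of the underdamped regime near $q_d$, in which the existing linewidth data were taken.

\end{document}
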